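\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,algoruled,lined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bz}{\overline{z}}
\newcommand{\bp}{\overline{p}}
\newcommand{\bh}{\overline{h}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Bidding for Marginal Value in Any Truthful Mechanism:\\ Minimax Regret with Hidden Prices}
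\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An advertiser's value for an ad is a treatment effect, which she has to learn while bidding. Existing regret guarantees for this problem concern one slot and rely on a model of the competing bids. We study it in an arbitrary truthful mechanism with $K$-dimensional values, such as a multi-slot or combinatorial VCG auction. The mechanism, its prices and the organic baseline are hidden, and an adversary may change them in every round. The bidder sees only her allocation and one noisy outcome. We prove that the minimax regret is $\tTheta(K\sqrt{T\log|\F|})$ over finite classes $\F$ of treatment-effect models. For linear models with $d$ parameters it is $\tTheta(K\sqrt{dT})$, attained in polynomial time. Thus hiding the menu costs a factor $\sqrt K$, up to logarithms. The algorithms use the bidder's own randomization as an instrument, and they need no propensity scores, overlap condition or payment feedback. They extend to budgets and to non-truthful single-parameter auctions. For first-price auctions with linear competing bids, this improves the known regret from $\tO(d\sqrt T)$ to $\tO(\sqrt{dT})$.
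\end{abstract}

\section{Introduction}

An advertiser should pay for the sales that an ad causes, and not for those that would have happened anyway. Recent work makes this precise by treating the value of an ad as a treatment effect that is learned during bidding \cite{waisman,wen25,wen26}. For one slot sold in a second-price auction (SPA), Wen, Hu, Han, Yao and Zhou \cite{wen26} obtain regret $\tTheta(\sqrt{dT})$ when the effect is linear in $d$ features and the highest other bid (HOB) is i.i.d. Their algorithm learns the HOB distribution from the payments and uses it as a propensity score. They leave context-dependent HOBs open.

Much of the difficulty of an ad market lies outside this model. A results page has several slots, and a campaign buys several placements at once. The value is then a vector, while the advertiser sees one sales figure for her whole allocation. Uplift is predicted by nonlinear models. Competitors adapt, and they may bid most for the users who would have bought anyway.

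In such a market the propensity score cannot be learned. Each auction has new prices, and the bidder never sees the prices of the allocations she did not receive. She cannot choose her treatment either. She submits a report, and a mechanism that she does not know turns it into a treatment. One would like to know whether marginal values can still be learned at the $\sqrt T$ rate, and at what cost.

We answer this question for all truthful mechanisms together. Our contributions are as follows.
\begin{itemize}
\item \textbf{(General mechanisms and models)} For $K$-dimensional values and any finite class $\F$ of effect models, we obtain regret $O(K\sqrt{T\log T\log|\F|})$. Contexts, mechanisms and baselines may all be chosen by an adaptive adversary.

\item \textbf{(Efficient implementation)} For linear models, a polynomial-time algorithm obtains regret $O(K\sqrt{dT}\log(KT))$.

\item \textbf{(Optimal regret)} Both bounds are optimal up to logarithmic factors, including their dependence on $K$. A learner who sees the menu of allocations and has no baseline can achieve $\tO(\sqrt{KT\log|\F|})$ \cite{foster,zhu}. Hiding the menu therefore costs a factor $\sqrt K$, and the adversarial baseline costs nothing further.

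\item \textbf{(Budgets and other auction formats)} A budget adds $O(\sqrt T)$ to the regret. In non-truthful single-parameter auctions, the costs of learning the value and of learning the competition add, whereas they multiply in the bound of \cite{wen25}.
\end{itemize}

Our algorithms never look at payments. So an SPA has $\sqrt T$ regret even with win--loss feedback alone, under which first-price auctions (FPAs) have regret of order $T^{2/3}$ \cite{wen25,wen26}. Truthfulness by itself accounts for this separation.

The proofs rest on one quantity, the covariance between a random perturbation of the report and the resulting allocation. In a truthful mechanism this covariance bounds the regret. It is also the strength of the perturbation as an instrument. When the instrument is weak the bidder learns little, but she also loses little.

\subsection{Related Work}

\paragraph{Unknown and causal ad values}
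Weed, Perchet and Rigollet \cite{weed} study SPAs in which a win reveals a sample of the value. Feng, Podimata and Syrgkanis \cite{feng} treat general formats, compete with the best fixed bid, and assume that the allocation curve is revealed after each round. The treatment-effect view appears in \cite{waisman,badanidiyuru}. The closest results to ours are those of \cite{wen26} for SPAs, \cite{wen25} for FPAs, and \cite{hu} for constrained FPAs. All three have one slot, a linear effect and an estimator of the HOB distribution. In learning for VCG mechanisms \cite{kandasamy}, the learner is the seller and controls the allocation.

\paragraph{Semiparametric and instrumental bandits}
Centering a randomized action removes an arbitrary baseline \cite{greenewald,krishnamurthy,carranza,lin}. This requires the learner to choose the treatment with known probabilities. In bandits with noncompliance she only chooses an instrument \cite{kallus,ngo}, in the sense of \cite{angrist}. Guarantees there rest on a model of compliance or on the strength of the instrument. We assume only that the map from reports to treatments is truthful. As in the Anderson--Rubin test \cite{anderson}, we check a moment condition for each hypothesis and fit no first stage.

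\paragraph{Algorithmic ingredients}
We use the convexity of a bidder's utility in a truthful mechanism \cite{myerson,rochet}, and exponential weights with an optimistic bonus \cite{auer,zhang}. Inflating a perturbation by $\sqrt K$ and combining anti-concentration with convexity comes from linear Thompson sampling \cite{agrawal,abeille}. Exploration on geometric scales appears in convex bandits \cite{bubeck}. Gaussian exponential weights are developed in \cite{hoeven}, and \cite{fokkema} uses bonuses in an online Newton method. To our knowledge, the regret inequality of Lemma \ref{lem:response}, the instruments that cancel it, and the lower bounds are new.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$, and $[x]_\alpha$ for the projection of $x\in\R$ onto $[-\alpha,\alpha]$. The norm $\|\cdot\|$ is Euclidean, $\|\cdot\|_F$ is the Frobenius norm, and $\|x\|_A^2=x^\top Ax$. For a positive semidefinite $A$, the pseudo-inverse is $A^\dagger$ and its square root is $A^{\dagger/2}$. The vector $\xi$ is always uniform on $\{\pm1\}^K$. Asymptotic notation hides absolute constants, and a tilde also hides logarithmic factors.

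\subsection{Organization}
Section \ref{sec:formulation} gives the model and the main results. Section \ref{sec:response} relates regret to instrument strength. Sections \ref{sec:general} and \ref{sec:linear} present the two algorithms, and Section \ref{sec:extensions} treats budgets and non-truthful auctions. The appendices contain the remaining proofs, including the lower bounds.

\section{Problem Formulation and Main Results}\label{sec:formulation}

\subsection{Problem Formulation}

In each round $t\in[T]$, nature chooses a context $x_t$ and a family of distributions $P_t(\cdot\mid b)$ indexed by reports $b\in\R^K$. Both may depend on the entire past and on the true effect model. The bidder sees $x_t$, but not $P_t$, and submits a report $b_t$. Then
\[
(z_t,p_t,y_t)\sim P_t(\cdot\mid b_t)
\]
is drawn. Here $z_t\in\R^K$ is her allocation, $p_t\in\R$ her payment and $y_t\in[-1,1]$ her outcome. She observes $z_t$ and $y_t$, and her payoff is $y_t-p_t$.

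Let $\E_t$ denote expectation given the past, $x_t$ and $P_t$. Let $\bz_t(b)$ and $\bp_t(b)$ be the mean allocation and payment under $P_t(\cdot\mid b)$, assumed finite.

\begin{assumption}[Truthfulness]\label{as:truth}
For all $b,b'\in\R^K$, $\ \ip{b}{\bz_t(b)}-\bp_t(b)\ge\ip{b}{\bz_t(b')}-\bp_t(b')$.
\end{assumption}

\begin{assumption}[Treatment effect]\label{as:effect}
The bidder knows a class $\F$ of maps from contexts to $\R^K$, with $|\ip{f(x_t)}{z_t}|\le1$ almost surely for every $f\in\F$ and every report. For an unknown $f_*\in\F$, the value $v_t=f_*(x_t)$ satisfies
\[
\E_t[\,y_t-\ip{v_t}{z_t}\mid b_t=b\,]=\beta_t\qquad\text{for all }b,
\]
where the baseline $\beta_t$ is unknown and does not depend on $b$.
\end{assumption}

In terms of potential outcomes, Assumption \ref{as:effect} holds when $y_t=y_t(z_t)$ and the effect $y_t(z)-y_t(0)$ has mean $\ip{v_t}{z}$ given the past, the context and the competing bids. The organic outcome $y_t(0)$ may be correlated with the competing bids in any way.

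\begin{assumption}[Linear model; used only where stated]\label{as:linear}
The context is a matrix $X_t\in\R^{K\times d}$, the class is $\{X\mapsto X\theta:\|\theta\|\le1\}$, and $v_t=X_t\theta_*$. The normalization in Assumption \ref{as:effect} then reads $\|X_t^\top z_t\|\le1$.
\end{assumption}

The expected payoff of report $b$ is $\beta_t+\ip{v_t}{\bz_t(b)}-\bp_t(b)$, which is maximized by $b=v_t$. We compete with this optimum in every round:
\[
R=\E\sum_{t=1}^TD_t(v_t,b_t),\qquad D_t(v,b)=\ip{v}{\bz_t(v)-\bz_t(b)}-\bp_t(v)+\bp_t(b)\ge0 .
\]

\subsubsection{Example Mechanisms}

\paragraph{One slot.} In an SPA with HOB $m_t\in[0,1]$, take $K=1$ and bid the point of $[0,1]$ closest to $b_t$. The allocation $z_t$ is the win indicator and $p_t=m_tz_t$. This is truthful for every law of $m_t$. With $X_t=x_t^\top$ it contains the model of \cite{wen26}.

\paragraph{Several slots.} In a VCG auction for $K$ slots, $z_t\in\{0,e_1,\dots,e_K\}$ and $v_{t,k}$ is the effect of slot $k$. A negative coordinate of $b_t$ means no bid on that slot. If instead slot $k$ has effect $\alpha_kv_t$ for known position weights $\alpha_k$, take $z_t=\alpha_k$. Then $K=1$ for any number of slots.

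\paragraph{Bundles and menus.} In a combinatorial VCG auction, $z_t$ can be any feature vector of the bundle received, such as indicators of placements and of pairs of placements. More generally, any rule that picks the best entry for $b$ from a hidden menu of allocation--price pairs is truthful. So is any random mixture of such rules.

\subsection{Main Results}

\begin{theorem}[General classes]\label{thm:general}
Suppose Assumptions \ref{as:truth} and \ref{as:effect} hold, $T\ge3$ and $2\le|\F|\le e^T$. Algorithm \ref{alg:general} achieves
\[
R=O\big(K\sqrt{T\log T\,\log|\F|}\big).
\]
\end{theorem}

Infinite classes are handled through covering numbers in Remark \ref{rem:cover}. For linear classes no enumeration is needed.

\begin{theorem}[Linear classes]\label{thm:linear}
Suppose Assumptions \ref{as:truth}--\ref{as:linear} hold and $T\ge4d$. Algorithm \ref{alg:linear} achieves
\[
R=O\big(K\sqrt{dT}\log(KT)\big).
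\]
Each round takes a constant number of products and eigendecompositions of matrices of size at most $\max\{d,K\}$, and one scalar root search.
\end{theorem}

Both upper bounds are tight up to logarithms.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $T\ge2$. The following hold even if $\beta_t\equiv0$ and the bidder observes her payments.
\begin{enumerate}
\item[(a)] For every integer $n\ge1$ with $T\ge nK^2$, there is a class with $\log|\F|=O(n\log^2T)$ on which every algorithm has worst-case regret $\Omega(K\sqrt{nT/\log T})$. In the hard instances, the contexts are fixed in advance and the mechanism is a fixed function of the context.
\item[(b)] If $d\ge K$ and $T\ge d^2K$, every algorithm has worst-case regret $\Omega(K\sqrt{dT}/\log T)$ under Assumptions \ref{as:truth}--\ref{as:linear}.
\end{enumerate}
\end{theorem}

The hard menus contain one valuable allocation of norm one, together with a ball of allocations of radius about $K^{-1/2}$. Unless a report is already correlated with the valuable allocation, the mechanism answers from the ball. The bidder therefore learns about $K$ times more slowly than she would with allocations of norm one.

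\begin{table}[h]
\caption{Regret of bidding for marginal value}
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Earlier work & This work\\
\midrule
Any truthful mechanism, finite class & --- & $\tTheta(K\sqrt{T\log|\F|})$\\
Any truthful mechanism, linear class & --- & $\tTheta(K\sqrt{dT})$\\
\quad special case: one-slot SPA & $\tO(\sqrt{dT})$, i.i.d.\ HOB \cite{wen26} & $O(\sqrt{dT}\log T)$, any HOB\\
FPA, observed linear HOB & $\tO(d\sqrt T)$ \cite{wen25} & $\tO(\sqrt{dT})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Learning from Randomized Reports}\label{sec:response}

\subsection{The Response of a Mechanism}

Fix a round and a center $c\in\R^K$. For $A\in\R^{K\times K}$, define the \emph{response}
\[
h(A)=\E_\xi\,\ip{A\xi}{\bz_t(c+A\xi)} .
\]
It measures how strongly the allocation follows a random perturbation of the report. If the bidder reports $b_t=c+A\xi$, then $\ip{b_t-c}{z_t}$ is an unbiased estimate of $h(A)$ that she can compute.

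Say that $A$ \emph{covers} $v$ if $v-c=A\omega$ for some $\omega$ with $\|\omega\|^2\le1/8$.

\begin{lemma}[Response bounds regret]\label{lem:response}
Under Assumption \ref{as:truth}, $h(A)\ge0$ for every $A$. If $A_0$ covers $v$, then for every $A$,
\[
\E_\xi\,D_t(v,c+A\xi)\le2h(A_0)+2h(A).
\]
\end{lemma}

The first term accounts for the error of the center, and the second for the perturbation. No smoothness of the mechanism and no bound on its prices is needed.

\subsection{The Report as an Instrument}

The bidder does not know which scale covers $v_t$, so both algorithms randomize over scales. Given an integer $J\ge1$, let
\[
q_j=2^{-\min\{j,J\}},\qquad j\in[J+1].
\]
These numbers sum to one. In each round the bidder computes a center $c$ and matrices $A_1,\dots,A_{J+1}$. She draws $j\sim q$ and an independent $\xi$, and reports $b_t=c+A_j\xi$. Write
\[
h_j=h(A_j),\qquad \bh=\sum_{j}q_jh_j=\E_t\ip{b_t-c}{z_t}.
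\]
If $A_\ell$ covers $v_t$, Lemma \ref{lem:response} gives
\begin{equation}\label{eq:round}
\E_tD_t(v_t,b_t)\le2h_\ell+2\bh .
\end{equation}
Moreover, let $\phi(j,\xi)$ be any function that is fixed before the draw and odd in $\xi$. Assumption \ref{as:effect} gives
\begin{equation}\label{eq:moment}
\E_t\big[\phi(j,\xi)\,(y_t-\ip{v_t}{z_t})\big]=\beta_t\,\E_t\phi(j,\xi)=0 .
\end{equation}

Both algorithms run exponential weights with a score made of two parts. The first part has the form in \eqref{eq:moment}, with the hypothesis in place of $v_t$. It has mean zero at the truth, while its average over hypotheses is a negative multiple of the response. The second part is a bonus that pays the truth at least $2h_\ell$, up to a constant multiple of $\bh$. As a result, the log-weight of the truth grows at least in proportion to the regret.

\section{Bidding with a General Value Class}\label{sec:general}

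\subsection{Covering the Hypotheses Level by Level}

Algorithm \ref{alg:general} keeps weights $\mu_t$ on $\F$ and centers its report at the mean prediction. The covariance of the predictions, suitably inflated, covers at least half of the weight. The algorithm removes the covered hypotheses and repeats on the rest. A last level covers every hypothesis by an optimal design (Lemma \ref{lem:kw}).

\begin{algorithm}[ht]
\caption{Exponential Weights with Instruments}\label{alg:general}
\textbf{Input:} class $\F$ and integer $J\ge1$. Set $\eta=2^{-J}/(32K)$ and let $\mu_1$ be uniform on $\F$.

\For{$t=1,\dots,T$}{
Set $c=\sum_f\mu_t(f)f(x_t)$, $\ w_f=f(x_t)-c$, and $\F_1=\F$.

For $j=1,\dots,J$, set
\[
\Sigma_j=\frac1{2q_j}\sum_{f\in\F_j}\mu_t(f)w_fw_f^\top,\qquad \F_{j+1}=\{f\in\F_j:\ w_f^\top\Sigma_j^\dagger w_f>2K\}.
\]

Set $\Sigma_{J+1}=\sum_f\pi(f)w_fw_f^\top$, for a distribution $\pi$ on $\F$ such that every $w_f$ lies in the range of $\Sigma_{J+1}$ and has $w_f^\top\Sigma_{J+1}^\dagger w_f\le2K$.

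Let $\ell(f)=\max\{j\le J+1:f\in\F_j\}$ and $A_j=4\sqrt K\,\Sigma_j^{1/2}$.

Draw $j\sim q$ and $\xi$. Report $b_t=c+A_j\xi$ and observe $z_t,y_t$.

Set $\mu_{t+1}(f)=\mu_t(f)e^{\psi(f)}/Z$, with $\psi$ from \eqref{eq:score} and $Z=\sum_f\mu_t(f)e^{\psi(f)}$.
}
\end{algorithm}

\begin{lemma}[Levels]\label{lem:levels}
In every round, $A_{\ell(f)}$ covers $f(x_t)$ for every $f\in\F$. Also $\mu_t(\F_j)\le2q_j$ for all $j\in[J+1]$, and $|\ip{b_t-c}{z_t}|\le8K$ almost surely.
\end{lemma}

\subsection{Scoring the Hypotheses}

Let $j$ be the level drawn. For $j\le J$, define the instrument
\[
\phi(f)=\frac{12\sqrt K}{q_j}\,\ip{\xi}{\Sigma_j^{\dagger/2}a_j(f)},\qquad a_j(f)=\ind[f\in\F_j]\,w_f-\sum_{g\in\F_j}\mu_t(g)w_g .
\]
For $j=J+1$, let $\phi(f)=0$. The residual, the bonus and the score are
\[
e(f)=y_t-\ip{f(x_t)}{z_t},\qquad B(f)=\frac2{q_j}\,\ind[\ell(f)=j]\,\ip{b_t-c}{z_t},
\]
\begin{equation}\label{eq:score}
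\psi(f)=[\eta\phi(f)]_{1/4}\;e(f)+\eta B(f).
\end{equation}
The clipping keeps the score bounded. Since it is an odd function, it preserves \eqref{eq:moment}.

\begin{lemma}[Scores]\label{lem:scores}
In every round,
\[
\E_t\psi(f_*)=2\eta h_{\ell(f_*)}\qquad\text{and}\qquad\E_t\log Z\le-2\eta\bh+4800\,\eta^2K^2(J+1).
\]
\end{lemma}

\subsection{Regret Analysis}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:levels}, inequality \eqref{eq:round} holds with $\ell=\ell(f_*)$. Lemma \ref{lem:scores} then gives
\[
\E_t\log\frac{\mu_{t+1}(f_*)}{\mu_t(f_*)}=\E_t[\psi(f_*)-\log Z]\ge\eta\,\E_tD_t(v_t,b_t)-4800\,\eta^2K^2(J+1).
\]
Sum over $t$ and use $\mu_{T+1}(f_*)/\mu_1(f_*)\le|\F|$. This yields
\[
R\le32K\,2^J\log|\F|+150K(J+1)\,2^{-J}T .
\]
Take $J=\lceil\frac12\log_2(T\log T/\log|\F|)\rceil$. Then $1\le J=O(\log T)$, and both terms are of the claimed order.
\end{proof}

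\begin{remark}[Infinite classes]\label{rem:cover}
Run the algorithm on a finite subclass that contains some $f$ with $|\ip{f(x_t)-v_t}{z_t}|\le1/T$ for all rounds and reports. Then $\E_t\psi(f)\ge2\eta h_{\ell(f)}-1/(4T)$ and $D_t(v_t,b)\le D_t(f(x_t),b)+2/T$. The proof with $f$ in place of $f_*$ loses only $2+1/(4\eta)$. Hence $\log|\F|$ can be replaced by the log covering number at scale $1/T$. This applies, for example, to sparse, generalized linear and Lipschitz-parametrized neural models.
\end{remark}

\section{A Polynomial-Time Implementation}\label{sec:linear}

Under Assumption \ref{as:linear} we keep Gaussian weights $\mathcal N(\htheta_t,\Lambda_t^{-1})$ on the parameter. All levels now share one shape, and the level only sets a heavy-tailed scale. The bonus can then be made quadratic in $\theta$, so the weights stay Gaussian.

\begin{algorithm}[ht]
\caption{Gaussian Weights with Instruments}\label{alg:linear}
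\textbf{Input:} integer $J\ge2$. Set $\eta=2^{-J/2}/(400K)$, $\ \varepsilon^2=4\cdot2^{-J}/K$, $\ \htheta_1=0$, $\ \Lambda_1=I_d$.

\For{$t=1,\dots,T$}{
Set $c=X_t\htheta_t$, $\ Y=X_t\Lambda_t^{-1/2}$, $\ S=YY^\top$, $\ Q=Y^\top S^{\dagger/2}$, $\ \Pi=QQ^\top$.

Draw $j\sim q$ and $\xi$, and set $\zeta=\sqrt{8K/q_j}\;Q\xi$. Report $b_t=c+Y\zeta$ and observe $z_t,y_t$.

Set $s=Y^\top z_t$ and
\[
a=10\eta\,(y_t-\ip c{z_t})\,\zeta,\qquad H=\eta\Big[10(\zeta s^\top+s\zeta^\top)-\frac8K\ip\zeta s\,\Pi\Big].
\]

Set $\Lambda'=\Lambda_t^{1/2}(I+H)\Lambda_t^{1/2}$ and $\theta'=\htheta_t+\Lambda_t^{-1/2}(I+H)^{-1}a$.

Set $\htheta_{t+1}=\argmin_{\|\theta\|\le1}\|\theta-\theta'\|_{\Lambda'}$.

Obtain $\Lambda_{t+1}$ from $\Lambda'$ by projecting each eigenvalue onto $[1/5,\varepsilon^{-2}]$.
}
\end{algorithm}

The matrix $\Pi$ is the orthogonal projection onto the row space of $Y$, so its rank is at most $K$. We have $YQ=S^{1/2}$ and $S^{1/2}Q^\top=Y$. The report is thus $c+A_j\xi$ with $A_j=\sqrt{8K/q_j}\,S^{1/2}$, and $\ip\zeta s=\ip{b_t-c}{z_t}$.

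In the coordinates $\omega=\Lambda_t^{1/2}(\theta-\htheta_t)$, the algorithm uses the score
\begin{equation}\label{eq:gscore}
\psi(\theta)=\ip a\omega-\tfrac12\omega^\top H\omega=10\eta\,\ip\zeta\omega\,(y_t-\ip{X_t\theta}{z_t})+\frac{4\eta}K\ip\zeta s\,\|\Pi\omega\|^2 .
\end{equation}
As before, this is an instrument times a residual, plus a bonus. Define
\[
\rho=\|\Pi\Lambda_t^{1/2}(\theta_*-\htheta_t)\|,\qquad \Phi_t=\mathrm{KL}\big(\mathcal N(\theta_*,\varepsilon^2I)\,\big\|\,\mathcal N(\htheta_t,\Lambda_t^{-1})\big).
\]

\begin{lemma}[Regret and potential]\label{lem:linear}
In every round of Algorithm \ref{alg:linear}, $I+H$ is positive definite, and
\begin{align}
\E_tD_t(v_t,b_t)&\le(6+4\rho^2/K)\,\bh,\label{eq:linreg}\\
\E_t[\Phi_t-\Phi_{t+1}]&\ge\eta\,(6+4\rho^2/K)\,\bh-42000\,\eta^2K^2(J+1).\label{eq:linpot}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
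We have $\Phi_{T+1}\ge0$ and $\Phi_1\le\frac12+\frac d2\log\varepsilon^{-2}\le\frac d2\log(K2^J)$. Summing Lemma \ref{lem:linear} over $t$ gives
\[
R\le200K\,2^{J/2}d\log(K2^J)+105K(J+1)\,2^{-J/2}T .
\]
Take $J=\lceil\log_2(T/d)\rceil\ge2$. For the running time, the projection onto the unit ball is a search for one Lagrange multiplier once $\Lambda'$ is diagonalized.
\end{proof}

\section{Budgets and Non-truthful Auctions}\label{sec:extensions}

Our guarantees hold for adaptively chosen mechanisms and do not involve payments. The bidder may therefore run either algorithm against a truthful mechanism that she constructs herself. In this section $R_T$ denotes the bound of Theorem \ref{thm:general} or Theorem \ref{thm:linear}, whichever applies.

\subsection{Budget Constraints}

Suppose the pairs $(x_t,P_t)$ are i.i.d.\ and the payments $p_t\in[0,1]$ are observed. Suppose also that the bidder may abstain, which gives $z_t=0$ and $p_t=0$, and that $\ip b{\bz_t(b)}\ge\bp_t(b)$ for all $b$. She has budget $\kappa T$ with $\kappa\in(0,1]$. Let $\mathrm{OPT}$ be $T$ times the supremum of $\E[\ip{v_t}{z_t}-p_t]$ over randomized rules that know $f_*$, see $(x_t,P_t)$ and satisfy $\E p_t\le\kappa$.

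\begin{corollary}\label{cor:budget}
There is an algorithm that never exceeds the budget and achieves
\[
\mathrm{OPT}-\E\sum_{t=1}^T\big(\ip{v_t}{z_t}-p_t\big)\le R_T+\frac{\sqrt T+1}\kappa .
\]
\end{corollary}

\subsection{Non-truthful Single-parameter Auctions}

Let $K=1$ and $|v_t|\le1$, and let bids lie in a finite subset of $\R$. A bid $a$ has mean allocation $G_t(a)$, nondecreasing in $a$, and mean payment $C_t(a)$. We keep Assumption \ref{as:effect}, with bids in place of reports, and drop Assumption \ref{as:truth}. This covers FPAs, soft floors, and generalized second-price auctions with known position weights.

Before bidding, the bidder has forecasts $\widehat G_t$ and $\widehat C_t$, with $\widehat G_t$ nondecreasing. She need not know their error
\[
\delta_t=\max_a\big(|\widehat G_t(a)-G_t(a)|+|\widehat C_t(a)-C_t(a)|\big).
\]

\begin{corollary}\label{cor:nontruthful}
There is an algorithm whose regret against the best bid in each round is at most $R_T+6\,\E\sum_t\delta_t$.
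\end{corollary}

For FPAs with observed HOBs, Wen, Han and Zhou \cite{wen25} assume a CDF estimator such that, with probability $1-T^{-2}$,
\[
|\widehat G_t-G_t|\le\gamma_t\sqrt{G_t(1-G_t)}+\gamma_t^2\qquad\text{for all rounds and bids.}
\]
They prove regret $\tO(\sqrt{\Delta dT})$, where $\Delta=1+\sum_t\gamma_t^2$. In an FPA, $C_t(a)=aG_t(a)$, so $\delta_t\le2\min\{1,\gamma_t/2+\gamma_t^2\}\le3\gamma_t$ on this event. Restricting bids to a grid of mesh $1/T$ costs $O(1)$ in total. Corollary \ref{cor:nontruthful} therefore gives
\[
\tO\big(\sqrt{dT}+\sqrt{\Delta T}\big).
\]
For their linear HOB model they construct an estimator with $\Delta=\tO(d)$. Their bound $\tO(d\sqrt T)$ then improves to $\tO(\sqrt{dT})$, the order of their lower bound for a known HOB distribution.

\section{Conclusion}

In any truthful mechanism, marginal values can be learned with $\sqrt T$ regret without modeling the competition. The minimax rate is $K\sqrt{T\log|\F|}$ up to logarithms, and the linear case is solvable in polynomial time.

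Three questions remain open. Our lower bounds use divisible allocations, so particular families with large $K$, such as unit-demand auctions, may admit a better dependence on $K$. For $K>1$ we use unrestricted reports, and we have not treated mechanisms that cap them. Finally, Algorithm \ref{alg:general} enumerates $\F$, and an oracle-efficient version would be valuable.

\appendix

\section{Proof of Lemma \ref{lem:response}}

\begin{proof}
We measure allocations and prices relative to the report $c$. For $w\in\R^K$, let
\[
z^\circ(w)=\bz_t(c+w)-\bz_t(c),\qquad p^\circ(w)=\bp_t(c+w)-\bp_t(c)-\ip c{z^\circ(w)},
\]
and let $U(w)=\ip w{z^\circ(w)}-p^\circ(w)$. A bidder of value $c+w$ gains $\ip w{z^\circ(w')}-p^\circ(w')$ by reporting $c+w'$ instead of $c$. Truthfulness therefore gives
\begin{equation}\label{eq:envelope}
U(w)\ge\ip w{z^\circ(w')}-p^\circ(w')\qquad\text{for all }w,w'.
\end{equation}
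Taking $w'=0$ shows $U\ge0$, and taking $w=0$ shows $p^\circ\ge0$. Since $\E\xi=0$,
\begin{equation}\label{eq:split}
h(A)=\E\ip{A\xi}{z^\circ(A\xi)}=\E U(A\xi)+\E p^\circ(A\xi),
\end{equation}
and both terms are nonnegative. This proves the first claim.

Let $u=v-c$. By \eqref{eq:envelope} at $-u$,
\begin{equation}\label{eq:reflect}
D_t(v,c+w)=U(u)-\ip u{z^\circ(w)}+p^\circ(w)\le U(u)+U(-u)+2p^\circ(w).
\end{equation}
Now write $u=A_0\omega$ with $\|\omega\|\le1/\sqrt8$, and put $g=z^\circ(u)$. From \eqref{eq:envelope}, $U\ge0$ and $p^\circ(u)\ge0$, we get $U(w)\ge\ip wg_+-p^\circ(u)$ for all $w$. By the symmetry of $\xi$ and Lemma \ref{lem:khintchine},
\[
\E\ip{A_0\xi}g_+=\tfrac12\E|\ip\xi{A_0^\top g}|\ge\frac{\|A_0^\top g\|}{\sqrt8}\ge\ip\omega{A_0^\top g}=\ip ug .
\]
Hence $h(A_0)\ge\E U(A_0\xi)\ge\ip ug-p^\circ(u)=U(u)$. The same argument applies to $-u$. Take $w=A\xi$ in \eqref{eq:reflect}, and bound $\E p^\circ(A\xi)$ by $h(A)$ using \eqref{eq:split}.
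\end{proof}

\section{Proof of Lemma \ref{lem:levels}}

\begin{proof}
Let $\ell=\ell(f)$. All weights are positive, so $w_f$ lies in the range of $\Sigma_\ell$. By construction, $w_f^\top\Sigma_\ell^\dagger w_f\le2K$. Thus $w_f=A_\ell\omega$ for $\omega=\Sigma_\ell^{\dagger/2}w_f/(4\sqrt K)$, and $\|\omega\|^2\le1/8$.

Next, $\mu_t(\F_1)=1=2q_1$. For $j\le J$,
\[
2K\mu_t(\F_{j+1})\le\sum_{f\in\F_j}\mu_t(f)\,w_f^\top\Sigma_j^\dagger w_f=2q_j\rank(\Sigma_j)\le2q_jK,
\]
so $\mu_t(\F_{j+1})\le q_j\le2q_{j+1}$.

Consequently each $\Sigma_j$ is a nonnegative combination of the matrices $w_fw_f^\top$ with total weight at most one. Since $|\ip{w_f}{z_t}|\le2$, we have $z_t^\top\Sigma_jz_t\le4$. Hence $|\ip{b_t-c}{z_t}|\le4\sqrt K\,\|\xi\|\cdot2=8K$.
\end{proof}

\section{Proof of Lemma \ref{lem:scores}}

\begin{proof}
The clipped instrument is odd in $\xi$. By \eqref{eq:moment}, the first term of $\psi(f_*)$ has mean zero. Also $\E_tB(f)=2h_{\ell(f)}$ for every $f$. This proves the first claim.

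For the second claim, write $\mu[g]=\sum_f\mu_t(f)g(f)$ for the average of a function $g$ on $\F$. We first compute the moments of the instrument. Fix $j\le J$. Since $\mu[w]=0$,
\[
\mu[a_j]=0,\qquad\mu[a_jw^\top]=2q_j\Sigma_j,\qquad\mu[a_ja_j^\top]\preceq2q_j\Sigma_j .
\]
We have $e(f)=(y_t-\ip c{z_t})-\ip{w_f}{z_t}$. So when level $j\le J$ is drawn,
\[
\mu[\phi e]=-\frac{12\sqrt K}{q_j}\,\xi^\top\Sigma_j^{\dagger/2}(2q_j\Sigma_j)z_t=-6\ip{b_t-c}{z_t}.
\]
Using $\E\xi\xi^\top=I$ for the second moment, we obtain
\begin{equation}\label{eq:phi}
\E_t\mu[\phi e]=-6\bh+6q_{J+1}h_{J+1},\qquad\E_t\mu[\phi^2]\le\sum_{j\le J}q_j\cdot\frac{144K}{q_j^2}\cdot2q_jK=288K^2J .
\end{equation}
For the bonus, Lemma \ref{lem:levels} and $h_j\ge0$ give
\begin{equation}\label{eq:bonus}
\E_t\mu[B]\le2\sum_j\mu_t(\F_j)h_j\le4\bh,\qquad\E_t\mu[B^2]\le\sum_jq_j\cdot2q_j\Big(\frac{16K}{q_j}\Big)^2=512K^2(J+1).
\end{equation}

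We have $|e(f)|\le2$ and $|\eta B(f)|\le16\eta K2^J=1/2$, so $|\psi|\le1$. Therefore $e^\psi\le1+\psi+\psi^2$ and $\log Z\le\mu[\psi+\psi^2]$. Since $|x-[x]_{1/4}|\le x^2$,
\[
\psi\le\eta\phi e+\eta B+2\eta^2\phi^2,\qquad\psi^2\le8\eta^2\phi^2+2\eta^2B^2 .
\]
Combining these with \eqref{eq:phi} and \eqref{eq:bonus},
\[
\E_t\log Z\le-2\eta\bh+6\eta q_{J+1}h_{J+1}+(2880+1024)\,\eta^2K^2(J+1).
\]
Finally, $q_{J+1}=32K\eta$ and $h_{J+1}\le8K$. The middle term is thus at most $1536\,\eta^2K^2\le768\,\eta^2K^2(J+1)$.
\end{proof}

\section{Proof of Lemma \ref{lem:linear}}

\begin{proof}
By construction, $\|\htheta_t\|\le1$ and $\frac15I\preceq\Lambda_t\preceq\varepsilon^{-2}I$. Also $\varepsilon\le1$, because $J\ge2$. Let $\omega_*=\Lambda_t^{1/2}(\theta_*-\htheta_t)$.

\emph{Regret.} We have $v_t-c=Y\omega_*=S^{1/2}Q^\top\omega_*$ and $\|Q^\top\omega_*\|=\rho$. So $A_\ell$ covers $v_t$ whenever $\rho^2\le K/q_\ell$. This holds for $\ell=J$, since $\rho^2\le4/\varepsilon^2=K2^J$. The smallest such $\ell$ satisfies $1/q_\ell\le2\max\{1,\rho^2/K\}$. All $h_j$ are nonnegative, so
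\[
h_\ell\le\bh/q_\ell\le(2+2\rho^2/K)\,\bh .
\]
Now \eqref{eq:round} gives \eqref{eq:linreg}.

\emph{Size of the update.} We have $\|s\|\le\sqrt5$, $\ |y_t-\ip c{z_t}|\le2$ and $\|\Pi\|_F\le\sqrt K$. Hence
\begin{equation}\label{eq:sizes}
\|a\|\le20\eta\|\zeta\|,\qquad\|H\|_F\le28\sqrt5\,\eta\|\zeta\|,\qquad\|\zeta\|^2\le\frac{8K^2}{q_j},\qquad\E_t\|\zeta\|^2\le8K^2(J+1).
\end{equation}
In particular $\|H\|_F\le28\sqrt{40}/400<1/2$, so $I+H\succeq I/2$.

\emph{Reweighting.} Multiply the density of $\mathcal N(\htheta_t,\Lambda_t^{-1})$ by $e^\psi$, with $\psi$ from \eqref{eq:gscore}, and normalize. The result is $\mathcal N(\theta',\Lambda'^{-1})$, and the normalizing constant satisfies
\[
\log Z=-\tfrac12\log\det(I+H)+\tfrac12a^\top(I+H)^{-1}a\le-\tfrac12\tr H+\tfrac12\|H\|_F^2+\|a\|^2 .
\]
Here we used $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$. Now $\frac12\tr H=\eta\,(10-4\rank(\Pi)/K)\ip\zeta s$, and $\E_t\ip\zeta s=\bh\ge0$. With \eqref{eq:sizes},
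\begin{equation}\label{eq:logZ}
\E_t\log Z\le-6\eta\bh+18880\,\eta^2K^2(J+1).
\end{equation}

Let $\nu=\mathcal N(\theta_*,\varepsilon^2I)$ and $\Phi'=\mathrm{KL}(\nu\,\|\,\mathcal N(\theta',\Lambda'^{-1}))$. Then
\begin{equation}\label{eq:kl}
\Phi_t-\Phi'=\int\psi\,d\nu-\log Z=\psi(\theta_*)-\frac{\varepsilon^2}2\tr(H\Lambda_t)-\log Z .
\end{equation}
The instrument $\ip\zeta{\omega_*}$ is odd in $\xi$. So \eqref{eq:moment} and \eqref{eq:gscore} give $\E_t\psi(\theta_*)=4\eta\rho^2\bh/K$. For the trace term,
\[
\E_t\tr(H\Lambda_t)=20\eta\,\E_t\ip\zeta{\Lambda_ts}-\frac{8\eta}K\,\bh\tr(\Pi\Lambda_t)\le\frac{20\eta}\varepsilon\,\E_t\|\zeta\|,
\]
because $\|\Lambda_ts\|=\|\Lambda_t^{1/2}X_t^\top z_t\|\le1/\varepsilon$. Since $\varepsilon=800\eta\sqrt K$,
\[
\frac{\varepsilon^2}2\,\E_t\tr(H\Lambda_t)\le10\eta\varepsilon K\sqrt{8(J+1)}\le23000\,\eta^2K^2(J+1).
\]
Together with \eqref{eq:logZ} and \eqref{eq:kl}, this proves \eqref{eq:linpot} with $\Phi'$ in place of $\Phi_{t+1}$.

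\emph{Projections.} It remains to show $\Phi_{t+1}\le\Phi'$. For any $(\theta,\Lambda)$,
\[
2\,\mathrm{KL}\big(\nu\,\|\,\mathcal N(\theta,\Lambda^{-1})\big)=\|\theta_*-\theta\|_\Lambda^2+\varepsilon^2\tr\Lambda-\log\det(\varepsilon^2\Lambda)-d .
\]
Projecting $\theta'$ onto the unit ball in the $\Lambda'$-norm does not increase the first term, as the ball is convex and contains $\theta_*$.

Next let $r_1,\dots,r_d$ be the coordinates of $\theta_*-\htheta_{t+1}$ in an orthonormal eigenbasis of $\Lambda'$. As a function of the eigenvalues $\lambda_i$, the expression is a constant plus $\sum_i[(r_i^2+\varepsilon^2)\lambda_i-\log\lambda_i]$. Each summand is convex, with minimizer $1/(r_i^2+\varepsilon^2)$. Since $|r_i|\le2$, this minimizer lies in $[1/5,\varepsilon^{-2}]$. Projecting $\lambda_i$ onto that interval therefore does not increase the summand.
\end{proof}

\section{Proofs of Corollaries \ref{cor:budget} and \ref{cor:nontruthful}}

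\begin{proof}[Proof of Corollary \ref{cor:budget}]
We follow the dual descent argument of \cite{balseiro}. Set $\lambda_1=0$. While at least one unit of budget remains, take the report $b_t$ from our algorithm and submit $b_t/(1+\lambda_t)$. Then let $\lambda_{t+1}$ be the projection of $\lambda_t-(\kappa-p_t)/(\kappa\sqrt T)$ onto $[0,1/\kappa]$. Once less than one unit remains, abstain. Let $\tau$ be the number of active rounds.

In an active round, our algorithm faces the allocation rule $b\mapsto\bz_t(b/(1+\lambda_t))$. This rule is truthful with payments $(1+\lambda_t)\,\bp_t(b/(1+\lambda_t))$. Give it the zero mechanism after round $\tau$. Its regret bound then reads
\[
\E\sum_{t\le\tau}\big(\ip{v_t}{z_t}-(1+\lambda_t)p_t\big)\ge\E\sum_{t\le\tau}\max_b\big(\ip{v_t}{\bz_t(b)}-(1+\lambda_t)\bp_t(b)\big)-R_T .
\]
Each maximum is nonnegative, so it is at least as good as abstaining. Both $\lambda_t$ and the event $\{t\le\tau\}$ are determined before round $t$. By weak duality, the maximum has conditional mean at least $\mathrm{OPT}/T-\lambda_t\kappa$. Hence
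\[
\E\sum_{t\le\tau}\big(\ip{v_t}{z_t}-p_t\big)\ge\E\Big[\frac\tau T\,\mathrm{OPT}-\sum_{t\le\tau}\lambda_t(\kappa-p_t)\Big]-R_T .
\]
By Lemma \ref{lem:ogd}, $\sum_{t\le\tau}(\lambda_t-\lambda)(\kappa-p_t)\le\sqrt T/\kappa$ for every $\lambda\in[0,1/\kappa]$. If $\tau=T$, take $\lambda=0$. Otherwise $\sum_{t\le\tau}p_t>\kappa T-1$, and we take $\lambda=1/\kappa$. In both cases,
\[
\sum_{t\le\tau}\lambda_t(\kappa-p_t)\le\tau-T+\frac{\sqrt T+1}\kappa .
\]
The claim follows because $\mathrm{OPT}\le T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nontruthful}]
Fix a round and drop the index $t$. For $b\in\R$, let $\sigma(b)$ be the smallest bid that maximizes $[b]_1\widehat G(a)-\widehat C(a)$. The bidder takes $b$ from our algorithm and bids $\sigma(b)$.

The map $\sigma$ is nondecreasing. Indeed, a bid below $\sigma(b)$ is strictly worse than $\sigma(b)$ at $b$. It stays strictly worse at larger reports, because $\widehat G$ is nondecreasing.

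Hence $\bz(b)=G(\sigma(b))$ is nondecreasing. It is truthful with the fictitious payment $b\,\bz(b)-\int_0^b\bz(r)\,dr$ \cite{myerson}, and for this mechanism
\[
D(v,b)=\int_b^v\big(\bz(r)-\bz(b)\big)\,dr .
\]
Our algorithms do not use payments, so $\E\sum_tD_t(v_t,b_t)\le R_T$.

Let $u=[b]_1$. Then $D(v,b)=D(v,u)$, as $\bz$ is constant on each side of $(-1,1)$. The convex function $\widehat U(r)=\max_a(r\widehat G(a)-\widehat C(a))$ has derivative $\widehat G(\sigma(r))$ almost everywhere on $[-1,1]$. The true loss from bidding $\sigma(u)$ is therefore at most
\begin{align*}
2\delta+\widehat U(v)-\widehat U(u)-(v-u)\widehat G(\sigma(u))&=2\delta+\int_u^v\big(\widehat G(\sigma(r))-\widehat G(\sigma(u))\big)\,dr\\
&\le2\delta+D(v,u)+2\delta|v-u|\le D(v,b)+6\delta .
\end{align*}
Sum over the rounds.
\end{proof}

\section{Proof of Lower Bound}

Let $L$ be the smallest even integer with $L\ge\log(1000T)$, and let
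\[
M=\min\{1,\,6\sqrt{L/K}\}\ge K^{-1/2}.
\]
For $c\in\R^K$ and a unit vector $u$, consider the menu
\[
\mathcal M(c,u)=\{z:\|z\|\le M\}\cup\{u\},\qquad\text{with price }\ip cz\text{ for allocation }z .
\]
Allocations are measured from a reference bundle, so they may have negative coordinates.

A report $b$ \emph{triggers} if $\ip{b-c}u>M\|b-c\|$, and it then receives $u$. Otherwise it receives $M(b-c)/\|b-c\|$, or $0$ when $b=c$. This rule picks a best entry of the menu, so it is truthful. If $v-c$ is a positive multiple of $u$, the regret from receiving $z$ is
\begin{equation}\label{eq:menuregret}
\|v-c\|-\ip{v-c}z\in[0,2\|v-c\|].
\end{equation}

In both parts we use $n$ blocks of $N=\lfloor T/n\rfloor\ge T/(2n)$ consecutive rounds. Any remaining rounds have value zero and offer only $z=0$ at price zero. We draw the instance at random and bound the average regret, which bounds the regret on some fixed instance.

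\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Let $\mathcal V$ be a multiset of at most $(2K)^L$ vectors in $\{\pm K^{-1/2}\}^K$, such that the coordinates of a uniform $u\in\mathcal V$ are unbiased and $L$-wise independent. To construct it, take a field of characteristic two with size between $K$ and $2K$. Evaluate a uniform polynomial of degree less than $L$ at $K$ distinct points, and keep one bit of each value.

For a unit vector $e$, the first $L$ moments of $\ip eu$ are those of a sum with independent signs. So
\[
\E\ip eu=0,\qquad\E\ip eu^2=1/K,\qquad\E\ip eu^L\le(L/K)^{L/2}.
\]
By Markov's inequality, $\Pr(\ip eu>M)\le e^{-L}$. (The probability is zero if $M=1$.)

Let $\alpha=\sqrt{K/N}/(20M)$. Since $N\ge K^2$, we have $\alpha\le1/20$. The context is the index of the block, and $\F$ consists of all maps $[n]\to\alpha\mathcal V$. Thus $\log|\F|\le nL\log(2K)=O(n\log^2T)$. Each block receives an independent uniform $u\in\mathcal V$. Its value is $\alpha u$ and its menu is $\mathcal M(0,u)$. The outcome is $y_t\in\{\pm1\}$ with mean $\alpha\ip u{z_t}$.

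Fix a block and condition on the history before it, which is independent of $u$. Consider two joint laws of $u$ and the transcript of the block. Under $\mathbb P_1$, the entry $u$ is removed from the menu. Under $\mathbb P_0$, it is removed and the outcomes are fair coins.

Under $\mathbb P_0$ the transcript is independent of $u$. The divergence of a fair sign from a sign with mean $x$ is at most $x^2$ for $|x|\le1/2$. So the chain rule gives
\[
\mathrm{KL}(\mathbb P_0\|\mathbb P_1)\le\sum_t\alpha^2\,\E_0\ip u{z_t}^2\le\frac{N\alpha^2M^2}K=\frac1{400}.
\]
By Pinsker's inequality, the total variation distance is at most $0.04$.

Let $\mathcal E$ be the event that no report in the block triggers. Then $\mathbb P_0(\mathcal E^c)\le Ne^{-L}\le0.001$. The sum $W=\sum_t(1-\ip u{z_t})$ lies in $[0,2N]$, and $\E_0W=N$. The true law agrees with $\mathbb P_1$ on $\mathcal E$, and regret is nonnegative. By \eqref{eq:menuregret}, the expected regret in the block is at least
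\[
\alpha\,\E_1[W\ind_{\mathcal E}]\ge\alpha\big(N-2N(0.001+0.04)\big)\ge0.9\,\alpha N .
\]
Summing over the blocks gives $R\ge0.045\,n\sqrt{KN}/M=\Omega(K\sqrt{nT/L})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Here the menu follows the bidder's posterior, so that it hides the part of the value she has not yet learned. Let
\[
n=\lfloor d/K\rfloor,\qquad\tau^2=\frac1{1000L},\qquad\sigma^2=\frac{\tau^2K}{2NM^2}.
\]
Draw $\theta\sim\mathcal N(0,\sigma^2I_{nK})$ and pad it with zeros to dimension $d$. Set $\theta_*=\theta$ if $\|\theta\|\le1/2$, and $\theta_*=0$ otherwise. In block $i$, the matrix $X_t$ extracts the $i$-th group of $K$ coordinates. Write $v=X_t\theta$. With sums over the earlier rounds $r$ of the current block, define
\[
V_t=\Big(\sigma^{-2}I+\tau^{-2}\sum_rz_rz_r^\top\Big)^{-1},\qquad c_t=\tau^{-2}V_t\sum_ry_rz_r .
\]
The menu is $\mathcal M(c_t,u_t)$ with $u_t=(v-c_t)/\|v-c_t\|$, or any unit vector if $v=c_t$. The outcome is
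\[
y_t=\ip{X_t\theta_*}{z_t}+[\tau g_t]_{1/2},
\]
where the $g_t$ are independent standard Gaussians. Assumptions \ref{as:truth}--\ref{as:linear} hold with $\beta_t=0$.

\emph{An ideal process.} We couple this with a process that uses the same $\theta$, the same $g_t$ and the same randomness of the bidder. In the ideal process, $u_t$ is removed from the menu and $y_t=\ip v{z_t}+\tau g_t$. Extend the bidder's algorithm arbitrarily to outcomes outside $[-1,1]$.

Allocations and payments are now functions of the history and the report. So given the history and $b_t$, the vector $v$ has law $\mathcal N(c_t,V_t)$. We have $V_t\preceq\sigma^2I$, and
\[
\tr\Big(\tau^{-2}\sum_rz_rz_r^\top\Big)\le\frac{NM^2}{\tau^2}=\frac K{2\sigma^2}.
\]
Hence at least $k=\lceil K/2\rceil$ eigenvalues of $V_t$ are at least $\sigma^2/2$. Therefore $\|v-c_t\|^2$ stochastically dominates $\frac{\sigma^2}2\chi_k^2$. The mean norm of a standard Gaussian in $\R^k$ is at least $\sqrt{2k/\pi}$, so
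\[
\E\|v-c_t\|\ge\sigma\sqrt{K/(2\pi)},\qquad\E\|v-c_t\|^2\le\sigma^2K,\qquad\E\ip{v-c_t}{z_t}=0 .
\]
Let $W$ be the sum of $\|v-c_t\|-\ip{v-c_t}{z_t}$ over all $nN$ rounds of the ideal process. Then
\begin{equation}\label{eq:W}
\E W\ge0.39\,nN\sigma\sqrt K,\qquad(\E W^2)^{1/2}\le2\,nN\sigma\sqrt K .
\end{equation}

\emph{The two processes agree.} They coincide on the event $\mathcal E$ that $\|\theta\|\le1/2$, no noise term is clipped, and no report of the ideal process triggers. We bound the three failure probabilities.
\begin{itemize}
\item Since $M^2\ge1/K$ and $N\ge T/(2n)$, we have $\E\|\theta\|^2=nK\sigma^2\le\tau^2n^2K^3/T\le\tau^2$. So $\Pr(\|\theta\|>1/2)\le4\tau^2\le0.001$.
\item Some noise term is clipped with probability at most $2Te^{-1/(8\tau^2)}\le0.001$.
\item No report can trigger if $M=1$. Otherwise $K>36L$. By Lemma \ref{lem:chi}, $\|v-c_t\|\ge\sigma\sqrt{K/8}$ except with probability $e^{-K/32}\le e^{-L}$. By the Gaussian tail bound, $\ip{b_t-c_t}{v-c_t}\le\sigma\sqrt{2L}\,\|b_t-c_t\|$ except with probability $e^{-L}$. When both hold, $\ip{b_t-c_t}{u_t}\le4\sqrt{L/K}\,\|b_t-c_t\|\le M\|b_t-c_t\|$. So some report triggers with probability at most $2Te^{-L}\le0.002$.
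\end{itemize}

Thus $\Pr(\mathcal E^c)\le0.01$. On $\mathcal E$ the true regret equals $W$, by \eqref{eq:menuregret}, and elsewhere it is nonnegative. By \eqref{eq:W} and the Cauchy--Schwarz inequality,
\[
R\ge\E[W\ind_{\mathcal E}]\ge0.19\,nN\sigma\sqrt K=0.19\,\frac{n\tau K\sqrt N}{\sqrt2\,M}.
\]
Finally, $1/M\ge\sqrt{K/L}/6$, $\ n\sqrt N\ge\sqrt{nT/2}$ and $nK\ge d/2$. Hence $R=\Omega(K\sqrt{dT}/L)$.
\end{proof}

\section{Auxiliary Lemmata}

\begin{lemma}[Khintchine's inequality \cite{szarek}]\label{lem:khintchine}
For every $g\in\R^K$, $\ \E|\ip g\xi|\ge\|g\|/\sqrt2$.
\end{lemma}

\begin{lemma}[Optimal design \cite{kiefer}]\label{lem:kw}
For every finite nonempty set of vectors $w_f\in\R^K$, there is a distribution $\pi$ such that the range of $\Sigma=\sum_f\pi(f)w_fw_f^\top$ contains every $w_f$, and $w_f^\top\Sigma^\dagger w_f\le K$ for every $f$.
\end{lemma}

\begin{lemma}[Chi-square lower tail \cite{laurent}]\label{lem:chi}
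For $x>0$, $\ \Pr(\chi_k^2\le k-2\sqrt{kx})\le e^{-x}$. In particular, $\Pr(\chi_k^2\le k/2)\le e^{-k/16}$.
\end{lemma}

\begin{lemma}[Online gradient descent \cite{zinkevich}]\label{lem:ogd}
Let $|g_t|\le1$ and $\lambda_1\in[0,D]$, and let $\lambda_{t+1}$ be the projection of $\lambda_t-Dg_t/\sqrt T$ onto $[0,D]$. Then $\sum_{t\le\tau}(\lambda_t-\lambda)g_t\le D\sqrt T$ for all $\tau\le T$ and $\lambda\in[0,D]$.
\end{lemma}

\end{document}
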